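\documentclass[11pt,reqno]{amsart}

\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{parskip}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{mainthm}{Main Theorem}

\newcommand{\OO}{\mathbb O}
\newcommand{\CC}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\RR}{\mathbb R}
\newcommand{\KK}{\mathbb K}
\newcommand{\CaP}{\mathbb{OP}^2}
\newcommand{\HP}{\mathbb{HP}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\KP}{\mathbb{KP}}
\newcommand{\sph}{\mathbb S}
\newcommand{\fol}{\mathcal F}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\Sp}{\mathsf{Sp}}
\newcommand{\Spin}{\mathsf{Spin}}
\newcommand{\SU}{\mathsf{SU}}
\newcommand{\SO}{\mathsf{SO}}
\newcommand{\At}[1]{\mathsf A_{#1}}
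\newcommand{\Ct}[1]{\mathsf C_{#1}}

\title{Polar foliations on the Cayley plane via the Albert algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{53C12, 53C35, 17C40}
\keywords{Polar foliation, Cayley projective plane, Albert algebra}

\begin{document}

\begin{abstract}
We give a short proof of the classification of polar foliations on the Cayley projective plane, due to Dom\'inguez-V\'azquez, Mendes and Radeschi. When no leaf is a point, a basic eigenfunction of the Laplacian defines a self-adjoint operator on the Albert algebra. We show that this operator is the orthogonal projection onto the real, complex or quaternionic Hermitian matrices.
\end{abstract}

\maketitle

\section{Introduction}

A singular Riemannian foliation is \emph{polar} if every point lies on a \emph{section}: a totally geodesic submanifold that meets every leaf, always at a right angle. The basic examples are \emph{homogeneous}, meaning that their leaves are the orbits of a group of isometries. Throughout, we disregard the foliation by points and the foliation with a single leaf.

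Dom\'inguez-V\'azquez, Mendes and Radeschi \cite{DMR26} recently determined all polar foliations on the Cayley projective plane $\CaP$. The purpose of this note is to give a simpler proof of their theorem.

\begin{mainthm}
Up to congruence, the polar foliations on $\CaP$ are the eight foliations of Table~\ref{T:cases}. Seven of them are homogeneous. The remaining one, $\fol_c$, is inhomogeneous and has codimension $2$.
\end{mainthm}

\begin{table}[ht]
\renewcommand{\arraystretch}{1.3}
\centering\small
\begin{tabular}{|c|c|c|c|c|c|}
\hline
Case & $\fol$ & codim & Lifted Weyl group & Multiplicities & Leaf space\\
\hline\hline
$1a$ & $\Spin(9)$ & 1 & $\tilde{\mathsf A}_1$ & $15,7$ & $[0,\pi/2]$\\
$1b$ & $\Sp(3)\cdot\Sp(1)$, $\Sp(3)\cdot\mathsf U(1)$, $\Sp(3)$ & 1 & $\tilde{\mathsf A}_1$ & $7,4$ & $[0,\pi/4]$\\
\hline
$2$ & $\Spin(8)$ & 2 & $\At1\times\At1\times\At1$ & $7,7,7$ & $\Delta(2,2,2)$\\
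\hline
$3a$ & $\Spin(7)\cdot\SO(2)$ & 2 & $\At1\times\Ct2$ & $7,6,1$ & $\Delta(2,2,4)$\\
$3b$ & $\SU(4)\cdot\SU(2)$ & 2 & $\At1\times\Ct2$ & $7,5,2$ & $\Delta(2,2,4)$\\
$3c$ & $\fol_c$ & 2 & $\At1\times\Ct2$ & $7,4,3$ & $\Delta(2,2,4)$\\
\hline
$4a$ & $\SU(3)\cdot\SU(3)$ & 2 & $\Ct3$ & $2,2,3$ & $\Delta(2,3,4)$\\
$4b$ & $\SO(3)\cdot\mathsf G_2$ & 2 & $\Ct3$ & $1,1,5$ & $\Delta(2,3,4)$\\
\hline
\end{tabular}
\medskip
\caption{The eight foliations, labelled as in \cite{DMR26}. A group stands for its orbit foliation. Multiplicities are listed along the nodes of the Coxeter diagram, and $\Delta(a,b,c)$ is the triangle in the unit sphere with angles $\pi/a,\pi/b,\pi/c$.}
\label{T:cases}
\end{table}

The subject goes back to the work of Cartan \cite{Car38} and M\"unzner \cite{Mun80,Mun81} on isoparametric hypersurfaces in spheres, which Terng \cite{Ter85} extended to higher codimension. On complex and quaternionic projective spaces, polar foliations are studied by lifting them to spheres \cite{Dom16,DG18}, a method that is unavailable for $\CaP$. The homogeneous ones on $\CaP$ were found by Podest\`a and Thorbergsson \cite{PT99} and by Gorodski and Kollross \cite{GK16}. Without assuming homogeneity, Park \cite{Par91} and Tang \cite{Tan98} obtained topological restrictions in codimension one, and Lytchak \cite{Lyt14} determined the possible sections.

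The hard cases are $1b$, $4a$ and $4b$, where no leaf is a point. In \cite{DMR26} they are settled by showing that one singular leaf is totally geodesic, through an analysis of its shape operators. Case $1b$ requires Tang's theorem, an octonionic normal form for the normal space, and the dimension bound for Clifford modules. Cases $4a$ and $4b$ require trace and determinant estimates, followed by curvature computations. Wiesendorf \cite{Wie26} settled $4a$ and $4b$ independently. He computes the Laplacian of a quartic basic function from the focal data and expands this function along the smallest leaf.

We also look for a totally geodesic leaf, as in \cite{DMR26}, and we also use a quartic basic function $\Phi$, as in \cite{Wie26}. The new step is to embed $\CaP$ in the Albert algebra and write $\Phi(x)=\langle Px,x\rangle$, where $P$ is a self-adjoint operator fixing the unit. The problem then becomes one of showing that $P$ is a projection. In codimension two this takes a few lines of linear algebra (Proposition~\ref{P:diagonal}), and the leaves are simply the level sets of the spectrum of $Px$. In codimension one it follows from a maximum principle (Proposition~\ref{P:spectrum}). No analysis of the shape operators of singular leaves is needed, and a parity count replaces Tang's theorem. For foliations with a point leaf we keep the reduction to $\sph^8$ found in \cite{DMR26}.

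Section~\ref{S:prelim} states the results that we quote. None of them comes from \cite{DMR26} or \cite{Wie26}. Section~\ref{S:eigen} constructs $P$. Sections~\ref{S:codim1} and~\ref{S:codim2} treat codimensions one and two.

\section{Preliminaries}\label{S:prelim}

\subsection{The geometry of the Cayley plane}\label{SS:albert}

We recall the standard model, see \cite[Chapter~14]{Har90}. The \emph{Albert algebra} $J$ consists of the Hermitian $3\times3$ matrices over $\OO$, with product $a\circ b=\frac12(ab+ba)$, unit $I$ and inner product $\langle a,b\rangle=\tr(a\circ b)$. It is spanned by the Cayley plane
\[
M=\CaP=\{x\in J: x\circ x=x,\ \tr x=1\}.
\]
We give $M$ the Riemannian metric $\frac12\langle\cdot,\cdot\rangle$. For tangent vectors, the words \emph{unit} and \emph{orthonormal} refer to this metric. The isometry group is $\mathsf F_4=\operatorname{Aut}(J)$. The Jacobi operator of a unit vector $v$ has eigenvalues $1$ and $4$ on $v^\perp$, with multiplicities $8$ and $7$.

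A \emph{frame} is a triple $e_1,e_2,e_3\in M$ with sum $I$. The group $\mathsf F_4$ is transitive on frames, so any frame may be taken to consist of the diagonal matrix units. We then write $J_{ij}\cong\OO$ for the space of matrices supported at the positions $(i,j)$ and $(j,i)$, $i\ne j$. The stabilizer $\Spin(8)$ of the frame is transitive on the product of the unit spheres of $J_{12}$ and $J_{23}$. For $p=e_1$ there is an orthogonal decomposition
\begin{equation}\label{E:peirce}
J=\spn(p,I)\oplus T_pM\oplus V_p,\qquad T_pM=J_{12}\oplus J_{13},\qquad V_p=\RR(e_2-e_3)\oplus J_{23}.
\end{equation}
The set $p^\perp=\{q\in M:\langle p,q\rangle=0\}$ is called a \emph{line}. It is a round $8$-sphere in $\frac12(I-p)+V_p$, totally geodesic in $M$, on which the stabilizer $\Spin(9)$ of $p$ acts as $\SO(9)$.

The geodesic with unit initial vector $v\in T_pM$ is
\begin{equation}\label{E:geodesic}
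\gamma_v(t)=\cos^2t\;p+\sin t\cos t\;v+\sin^2t\;h(v),\qquad h(v)=v\circ v-p\in p^\perp .
\end{equation}
In particular $\langle x,y\rangle=\cos^2d(x,y)$ on $M$. The map $h\colon\sph^{15}\to p^\perp$ is the Hopf fibration. Squaring the matrix $v$ gives
\begin{equation}\label{E:hopf}
\langle h(v),e_j\rangle=|v_{1j}|^2\qquad(j=2,3),
\end{equation}
so the fibre over $e_j$ is the unit sphere of $J_{1j}$. By \eqref{E:geodesic} and \eqref{E:hopf}, every $y\in M$ satisfies $|y_{1j}|^2=y_{11}y_{jj}$.

Each $a\in J$ equals $\sum a_ie_i$ for some frame, and the real numbers $a_i$ are its \emph{eigenvalues}. The function $f_a(x)=\langle a,x\rangle$ on $M$ has range $[\min a_i,\max a_i]$, and each $e_i$ is a critical point with value $a_i$.

We use two further classical facts.
\begin{enumerate}[(M1)]
\item A closed connected totally geodesic proper submanifold of $M$ either lies in a line or is congruent to $\KP^2$, the set of points with entries in $\KK$, for some $\KK\in\{\RR,\CC,\HH\}$ \cite[Theorem~1]{Wol63}.
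\item The eigenvalues of $-\Delta$ on $M$ are $4j(j+11)$, $j\ge0$. The orthogonal projection onto the $j$-th eigenspace $E_j$ has as its integral kernel a polynomial of degree $j$ in $\langle x,y\rangle$ \cite{CW76,Gan67}. In particular, $E_0\oplus E_1=\{f_a:a\in J\}$.
\end{enumerate}

\subsection{Polar foliations}\label{SS:polar}

A \emph{singular Riemannian foliation} is a partition into connected, locally equidistant, immersed submanifolds, such that every vector tangent to a leaf extends to a smooth vector field tangent to all leaves. Leaves of maximal dimension are \emph{regular}, geodesics perpendicular to the leaves are \emph{horizontal}, and functions constant on the leaves are \emph{basic}.

From now on $\fol$ is a polar foliation of codimension $k$ on $M$. The general theory provides the following.
\begin{enumerate}[(P1)]
\item We have $k\in\{1,2\}$, and every section is congruent to $\RP^k=\{\xi\xi^{T}:\xi\in\sph^k\}$, where $\sph^k\subset\RR^{k+1}\subset\RR^3$ \cite[Proposition~9.2]{Lyt14}.
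\item Every horizontal geodesic lies in a section. The leaves are the fibres of a submetry $\sigma\colon M\to\sph^k/\Gamma$, where $\Gamma\subset\mathsf O(k+1)$ is a finite reflection group, and $\sigma$ restricts to a Riemannian orbifold covering on each section \cite[\S2.1]{Lyt14}, \cite{Ale11}.
\item Let $\alpha$ run over unit normals of the mirrors of $\Gamma$, one for each mirror. There are integers $m_\alpha\ge1$, the \emph{multiplicities}, depending only on the $\Gamma$-orbit of the mirror, such that
\[
\dim\sigma^{-1}(\Gamma\xi)=16-k-\sum_{\alpha\,:\,\alpha\cdot\xi=0}m_\alpha .
\]
The singular leaves fill a compact set that is a finite union of submanifolds of codimension at least $2$. See \cite[Theorem~1.6]{Lyt10} and the slice theorem of \cite{Ale04}, which reduces these statements to the Euclidean case \cite{Ter85}.
\item Let $\gamma$ be a horizontal geodesic starting on a regular leaf $L$, and let $S$ be the shape operator of $L$ for $\gamma'(0)$. For every $t$, the Jacobi fields $Y_w$ with $Y_w(0)=w\in T_{\gamma(0)}L$ and $Y_w'(0)=-Sw$ span the tangent space of the leaf at $\gamma(t)$ (equifocality, \cite{Ale04}).
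\end{enumerate}

Conjugation by $\mathsf O(3)$ acts on $J$ by automorphisms. Hence, given a section $\Sigma$, (P1) and (P2) let us arrange by an element of $\mathsf F_4$ that $\Sigma=\RP^k$ and $\sigma(\xi\xi^T)=\Gamma\xi$. We call such matrix coordinates \emph{adapted} to $\Sigma$. They show that $-\id\in\Gamma$. For $k=2$, the lifted Weyl group in Table~\ref{T:cases} is $\Gamma$. For $k=1$ it is the lift of $\Gamma$ to the universal cover of $\sph^1$.

The groups in Table~\ref{T:cases} act polarly on $M$, with the leaf spaces and multiplicities shown there \cite{PT99}, \cite[Table~3]{GK16}. We use this only at the very end.

\subsection{Codimension one foliations on the $8$-sphere}\label{SS:sphere}

A singular Riemannian foliation of codimension one on a round $\sph^8$ is an isoparametric family. By M\"unzner \cite{Mun80,Mun81}, its number $g$ of principal curvatures lies in $\{1,2,3,4,6\}$, and its multiplicities satisfy $g(m_1+m_2)=14$. Thus $g\le2$. By Cartan \cite{Car38}, the foliation is then congruent under $\SO(9)$ to the orbit foliation of $\SO(r)\times\SO(9-r)$ for some $r\in\{1,2,3,4\}$.

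\section{Basic eigenfunctions}\label{S:eigen}

We first turn invariant polynomials of $\Gamma$ into eigenfunctions on $M$, following a principle known for spheres \cite{Mun80,Ter85} and for flat sections \cite{HLO06}; compare \cite{LR22,Wie26}. The operator $\hat S$ below imitates the shape operator of a Hopf lift. It is a symmetric linearization of the quadratic pencil in \cite[\S3]{DMR26}.

\begin{lemma}\label{L:mean}
We have $\sum_\alpha m_\alpha=23-k$. At a regular point $\xi\xi^T$ of a section, the shape operator of the leaf in the direction $\eta\in T_\xi\sph^k$ satisfies
\[
\tr S_\eta=-\sum_\alpha m_\alpha\frac{\alpha\cdot\eta}{\alpha\cdot\xi}.
\]
\end{lemma}

\begin{proof}
Take $|\eta|=1$, put $S=S_\eta$, and let $\gamma$ be the geodesic covered by $\cos t\,\xi+\sin t\,\eta$. The tangent space $W$ of the leaf splits into eigenspaces $W_1\oplus W_4$ of the Jacobi operator, of dimensions $9-k$ and $7$. In a parallel frame, with subscripts denoting components,
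\[
Y_w(t)=\cos t\;w_1-\sin t\;(Sw)_1+\cos2t\;w_4-\tfrac12\sin2t\;(Sw)_4 .
\]
On the space $W\oplus W_4$, of dimension $23-k$, consider the self-adjoint operator
\[
\hat S(w,z)=(Sw+z,\ w_4).
\]
Let $0<t<\pi$ and $c=\cot t$. Then $(w,z)\mapsto w$ maps $\ker(\hat S-c)$ isomorphically onto $\{w:Y_w(t)=0\}$. Indeed, for $c\ne0$ both conditions on $w$ read $Sw=cw-c^{-1}w_4$, since $2\cot2t=c-c^{-1}$. For $c=0$ both read $w_4=(Sw)_1=0$. In either case $z=cw-Sw$.

By (P3) and (P4), $\dim\ker(\hat S-c)$ is therefore the sum of the multiplicities of the mirrors crossed at time $t$. The mirror $\alpha^\perp$ is crossed exactly once in $(0,\pi)$, when $\cot t$ equals $c_\alpha=-(\alpha\cdot\eta)/(\alpha\cdot\xi)$. So the spectrum of $\hat S$ consists of the numbers $c_\alpha$, each repeated $m_\alpha$ times. Counting the eigenvalues gives the first claim. Adding them gives the second, because $\tr\hat S=\tr S$.
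\end{proof}

\begin{lemma}\label{L:eigen}
Let $f$ be a $\Gamma$-invariant homogeneous polynomial of degree $d$ on $\RR^{k+1}$. Assume that $d=2$, or that $d=4$ and $\Gamma$ is irreducible. Then the basic function $f\circ\sigma$ lies in $E_0\oplus E_{d/2}$.
\end{lemma}

\begin{proof}
On the regular set, $\Delta(f\circ\sigma)=\Delta_{\sph^k}f-\tr S_\eta$, where $\eta=\nabla f-d\,f(\xi)\,\xi$ is the spherical gradient of $f$. Since $\Delta_{\sph^k}f=\Delta_{\RR^{k+1}}f-d(d+k-1)f$, Lemma~\ref{L:mean} gives
\[
\Delta(f\circ\sigma)=\bigl(Df-d(d+22)f\bigr)\circ\sigma,\qquad
Df=\Delta_{\RR^{k+1}}f+\sum_\alpha m_\alpha\frac{\partial_\alpha f}{\alpha\cdot\xi}.
\]
As $\partial_\alpha f$ vanishes on $\alpha^\perp$, the function $Df$ is an invariant homogeneous polynomial of degree $d-2$. Under either assumption it is constant on $\sph^k$. So, after subtracting a constant, $f\circ\sigma$ solves $\Delta\phi=-d(d+22)\phi$ on the regular set. This function is Lipschitz, and the singular set is compact with zero $15$-dimensional Hausdorff measure. Hence the equation holds weakly on all of $M$, and elliptic regularity gives $\phi\in E_{d/2}$.
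\end{proof}

For the rest of this section, suppose that $\Gamma=\Ct{k+1}$, the group of signed permutation matrices. Let $\Phi$ be the basic function defined by the invariant $\sum_i\xi_i^4$. We encode it by an operator, as is done for quadratic basic polynomials on Euclidean spaces in \cite{MR20}.

\begin{proposition}\label{P:operator}
There is a self-adjoint operator $P$ on $J$ with $PI=I$ and $\Phi(x)=\langle Px,x\rangle$ for all $x\in M$, which has the following property. For any frame, the traces $\Delta_2\Phi$ and $\Delta_3\Phi$ of the Hessian of $\Phi$ at $e_1$ over $J_{12}$ and $J_{13}$ satisfy
\begin{equation}\label{E:hessian}
\Delta_2\Phi-\Delta_3\Phi=40\,\langle Pe_1,e_2-e_3\rangle .
\end{equation}
\end{proposition}

\begin{proof}
By Lemma~\ref{L:eigen}, $\Phi$ differs by a constant from some $\phi\in E_2$. By (M2) we have $\int_M\phi(y)\,y\,dy=0$, and $\phi(x)=C\int_M\langle x,y\rangle^2\phi(y)\,dy$ for a constant $C$. Put
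\[
Pa=C\int_M\langle a,y\rangle\,\phi(y)\,y\,dy+s\,a+\tfrac{1-s}{3}\langle a,I\rangle I .
\]
Then $P$ is self-adjoint, $PI=I$, and $\langle Px,x\rangle=\phi(x)+\frac{1+2s}{3}$ on $M$. Choose $s$ so that this is $\Phi(x)$.

Fix $y\in M$ and a unit vector $w\in J_{1j}$. By \eqref{E:geodesic}, at $t=0$ the function $f_y\circ\gamma_w$ has value $y_{11}$, derivative $\langle y,w\rangle$ and second derivative $2(y_{jj}-y_{11})$. Over an orthonormal basis of $J_{1j}$, the numbers $\langle y,w\rangle^2$ add up to $4|y_{1j}|^2=4y_{11}y_{jj}$. Therefore
\[
\Delta_j(f_y^2)=8y_{11}y_{jj}+32y_{11}(y_{jj}-y_{11}).
\]
It follows that $(\Delta_2-\Delta_3)(f_y^2)=40\langle e_1,y\rangle\langle y,e_2-e_3\rangle$. Integrating against $C\phi(y)\,dy$ gives \eqref{E:hessian}, since $e_1$ and $I$ are orthogonal to $e_2-e_3$.
\end{proof}

\begin{lemma}\label{L:geodesic}
If $P$ fixes every point of a leaf $L$ and annihilates every normal vector of $L$ in $M$, then $L$ is totally geodesic.
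\end{lemma}

\begin{proof}
For a curve $c$ in $L$, the acceleration $c''\in J$ is fixed by $P$. It is thus orthogonal to $\ker P$, which contains the normal vectors. So the second fundamental form of $L$ in $M$ vanishes.
\end{proof}

\section{Polar foliations of codimension 1}\label{S:codim1}

In this section $k=1$, and we prove the following.

\begin{theorem}\label{T:codim1}
Either $\fol$ has multiplicities $(15,7)$ and consists of the distance spheres about a point, or it has multiplicities $(7,4)$ and is congruent to the family of tubes about $\HP^2$.
\end{theorem}

\subsection{The multiplicities}

Since $-\id\in\Gamma$, the dihedral group $\Gamma$ has an even number $2g$ of mirrors. They form two orbits of size $g$, with multiplicities $m_\pm$. The leaf space is $[0,\frac{\pi}{2g}]$, and its endpoints are leaves $L_\pm$ of codimension $m_\pm+1$. The next lemma is due to Tang \cite{Tan98}. We prove it by a parity count based on M\"unzner's decomposition into disc bundles.

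\begin{lemma}\label{L:mult}
Up to exchanging $L_+$ and $L_-$, the triple $(g,m_+,m_-)$ is $(1,15,7)$ or $(2,7,4)$.
\end{lemma}

\begin{proof}
The manifold $M$ is the union of the normal disc bundles of $L_\pm$, glued along a regular leaf $N$. As $\dim N$ is odd, $\chi(L_+)+\chi(L_-)=\chi(M)=3$. So the total mod $2$ Betti numbers $b(L_+)$ and $b(L_-)$ have different parities. If both normal bundles had zero mod $2$ Euler class, the Gysin sequences would give $2b(L_+)=b(N)=2b(L_-)$. Hence one of these classes, say that of $L_+$, is nonzero. It is the restriction of the Poincar\'e dual of $L_+$, so $H^{m_++1}(M;\mathbb Z_2)\ne0$. Thus $m_+\in\{7,15\}$. The claim now follows from $g(m_++m_-)=22$, which is Lemma~\ref{L:mean}.
\end{proof}

If $g=1$, then $L_+$ is a point and $\fol$ consists of the distance spheres about it. From now on let $g=2$. We may take $\Gamma=\Ct2$, with $L_+$ corresponding to the coordinate axes. Along a unit speed horizontal geodesic $\gamma$ starting on $L_+$,
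\begin{equation}\label{E:Phi}
\Phi(\gamma(t))=\cos^4t+\sin^4t=\tfrac14(3+\cos4t).
\end{equation}
Thus $\frac12\le\Phi\le1$, with $L_+=\Phi^{-1}(1)$ and $L_-=\Phi^{-1}(\frac12)$. If $v$ is a unit normal of $L_\pm$, then $h(v)=\gamma_v(\pi/2)$ lies again on $L_\pm$.

\subsection{The spectrum of $P$}

For $p\in L_\pm$, choose an orthonormal basis $v_1,\dots,v_n$ of the normal space at $p$, and let $\bar h(p)=\frac1n\sum_ih(v_i)$. This is an average of points on the same leaf as $p$.

\begin{lemma}\label{L:average}
We have
\[
2Pp=p+\bar h(p)\quad\text{for }p\in L_-,\qquad\qquad 5Pp=3p+2I-4\bar h(p)\quad\text{for }p\in L_+ .
\]
\end{lemma}

\begin{proof}
The leaves $L_\pm$ consist of critical points of $\Phi$, so $Pp\perp T_pM$. By \eqref{E:Phi}, the Hessian of $\Phi$ at $p$ is $\kappa$ times the orthogonal projection onto the normal space. Here $(\kappa,n)=(4,5)$ on $L_-$ and $(\kappa,n)=(-4,8)$ on $L_+$. For any frame with $e_1=p$, equation \eqref{E:hopf} gives
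\[
\Delta_j\Phi=\kappa\sum_i|(v_i)_{1j}|^2=\kappa n\,\langle\bar h(p),e_j\rangle .
\]
By \eqref{E:hessian}, the vector $\kappa n\,\bar h(p)-40Pp$ is orthogonal to $e_2-e_3$. These differences span $V_p$ as the frame varies. The vector is also orthogonal to $T_pM$, so by \eqref{E:peirce} it equals $bp+cI$ for some $b,c\in\RR$. Taking inner products with $p$ and $I$, we get
\[
b+c=-40\,\Phi(p),\qquad b+3c=\kappa n-40 .
\]
Hence $(b,c)=(-20,0)$ on $L_-$ and $(b,c)=(-24,-16)$ on $L_+$, as claimed.
\end{proof}

\begin{proposition}\label{P:spectrum}
All eigenvalues of $P$ lie in $[0,1]$.
\end{proposition}

\begin{proof}
Since $PI=I$, it suffices to consider an eigenvector $a$ with $\tr a=0$. Let $\lambda$ be its eigenvalue. Lemma~\ref{L:average} gives
\begin{equation}\label{E:meanvalue}
\langle a,\bar h(p)\rangle=(2\lambda-1)f_a(p)\ \text{ on }L_-,\qquad
\langle a,\bar h(p)\rangle=\tfrac14(3-5\lambda)f_a(p)\ \text{ on }L_+ .
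\end{equation}
If $f_a$ does not vanish identically on $L_-$, evaluate the first identity at a point where $|f_a|$ attains its maximum over $L_-$. The left side is an average of values of $f_a$ on $L_-$. Hence $|2\lambda-1|\le1$, as required.

Suppose instead that $f_a=0$ on $L_-$. Along a horizontal geodesic starting at $p\in L_+$, the function $f_a$ is a linear combination of $1$, $\cos2t$ and $\sin2t$ that vanishes at $t=\pm\pi/4$. So it equals $f_a(p)\cos2t$. These geodesics cover $M$, which has two consequences.

First, $f_a(p)\ne0$ for some $p\in L_+$, while $\langle a,\bar h(p)\rangle=-f_a(p)$. The second identity in \eqref{E:meanvalue} then forces $\lambda=\frac75$.

Second, the range of $f_a$ is symmetric about $0$. Since $\tr a=0$, after scaling we have $a=e_1-e_3$ for some frame. The parallelogram law and $PI=I$ give
\begin{align*}
2\lambda=\langle Pa,a\rangle&=2\Phi(e_1)+2\Phi(e_3)-\langle P(I-e_2),I-e_2\rangle\\
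&=2\Phi(e_1)+2\Phi(e_3)-1-\Phi(e_2)\le\tfrac52 .
\end{align*}
This contradicts $\lambda=\frac75$.
\end{proof}

\subsection{The leaf $L_+$ is a quaternionic plane}

\begin{proof}[Proof of Theorem~\ref{T:codim1}]
Only the case $g=2$ remains. A point $p\in L_+$ satisfies $\langle Pp,p\rangle=1=\langle p,p\rangle$, so $Pp=p$ because $P\le\id$. Let $v$ be a unit normal at $p$, and put $q=h(v)\in L_+$. Then $\gamma_v(\pi/4)=\frac12(p+q+v)$ lies on $L_-$. The vectors $p,q,v$ are pairwise orthogonal and $P$ fixes $p$ and $q$, so
\[
\tfrac12=\Phi(\gamma_v(\pi/4))=\tfrac14\bigl(2+\langle Pv,v\rangle\bigr).
\]
Thus $Pv=0$, because $P\ge0$. By Lemma~\ref{L:geodesic}, the $8$-dimensional leaf $L_+$ is totally geodesic. It is not a line $x^\perp$, since every point $x$ lies within distance $\pi/4$ of $L_+$. By (M1) it is congruent to $\HP^2$, and the other leaves are the tubes about it.
\end{proof}

The points and normal vectors of $\HP^2$ span $J$, so in this case $P$ is the orthogonal projection onto the quaternionic Hermitian matrices.

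\section{Polar foliations of codimension 2}\label{S:codim2}

In this section $k=2$, and we prove the following.

\begin{theorem}\label{T:codim2}
The group $\Gamma$ and the multiplicities of $\fol$ are those of one of the last six rows of Table~\ref{T:cases}, and they determine $\fol$ up to congruence.
\end{theorem}

We distinguish whether $\Gamma$ is reducible or irreducible. Along the way we verify that row $3c$ occurs.

\subsection{Reducible Weyl groups}

Fix $p\in M$ and $r\in\{1,2,3,4\}$. Let $\fol_r$ be the partition of $M$ into the sets
\[
\{\gamma_v(t): v\in T_pM\text{ unit},\ h(v)\in\mathcal O\},
\]
where $0\le t\le\pi/2$ and $\mathcal O$ is an orbit of $\SO(r)\times\SO(9-r)$ on the sphere $p^\perp$. These sets are the point $p$, the orbits $\mathcal O$, and $\sph^7$-bundles over the orbits. Since $\Spin(9)$ acts on $p^\perp$ as $\SO(9)$, the congruence class of $\fol_r$ depends only on $r$.

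\begin{proposition}\label{P:reducible}
If $\Gamma$ is reducible, then $\fol$ is congruent to some $\fol_r$. For $r=1,2,3,4$, its Weyl group and multiplicities are those of row $2$, $3a$, $3b$, $3c$ respectively.
\end{proposition}

\begin{proof}
We may assume that $\Gamma$ preserves the first coordinate axis. As $\Gamma$ is generated by reflections and contains $-\id$, it splits as $\{\pm1\}\times\Gamma'$ with $\Gamma'\subset\mathsf O(2)$ dihedral. By Lemma~\ref{L:eigen}, the invariant $\xi_1^2$ defines a basic function of the form $f_a$. Restriction to sections shows that its only critical values are $0$ and $1$. So the eigenvalues of $a$ lie in $\{0,1\}$, and $a=p$ or $a=I-p$ for some $p\in M$. The function $f_{I-p}$ vanishes only at $p$, whereas $\xi_1^2$ vanishes on a circle. Hence $a=p$, and $\{p\}=f_a^{-1}(1)$ is a leaf.

We continue as in \cite[\S5.1]{DMR26}. The line $p^\perp=f_a^{-1}(0)$ is totally geodesic and is a union of leaves. It inherits a singular Riemannian foliation whose leaf space is the interval $\sph^1/\Gamma'$. By \S\ref{SS:sphere}, the leaves in $p^\perp$ are the orbits of some $\SO(r)\times\SO(9-r)$.

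Every geodesic $\gamma_v$ from $p$ is horizontal. It therefore lies in a section, where it lifts to $(\cos t,\sin t\,\zeta)$ with $\zeta\in\sph^1$. For $0<t,t'\le\pi/2$, the points $\gamma_v(t)$ and $\gamma_{v'}(t')$ thus lie on the same leaf if and only if $t=t'$ and $\zeta'\in\Gamma'\zeta$. The last condition says that $h(v)$ and $h(v')$ lie on the same leaf. So $\fol=\fol_r$.

The generic orbit in $p^\perp$ has dimension $7$, so the mirror $\xi_1=0$ has multiplicity $7$. For $r=1$ the singular orbits are two points at distance $\pi/2$, which gives row $2$. For $r\ge2$ they are spheres $\sph^{r-1}$ and $\sph^{8-r}$ at distance $\pi/4$. Then $\Gamma'=\Ct2$, with multiplicities $8-r$ and $r-1$.
\end{proof}

\subsection{The inhomogeneous foliation}

The partition $\fol_c=\fol_4$ is the example discovered in \cite{DMR26}. It is modelled on a composed Clifford foliation \cite{Rad14} of $\sph^{15}$, whose inhomogeneity is known from \cite{GR16}. We check its properties directly.

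\begin{proposition}\label{P:existence}
The partition $\fol_c$ is an inhomogeneous polar foliation of codimension $2$, with leaf space $\Delta(2,2,4)$ and multiplicities $7,4,3$.
\end{proposition}

\begin{proof}
Write $V_p=U\oplus U'$ with $\dim U=4$, and let $K\subset\Spin(9)$ be the preimage of $\SO(U)\times\SO(U')$. The $K$-orbits in $p^\perp$ are the level sets of the distance $\tau\colon p^\perp\to[0,\pi/4]$ from the orbit $\sph^3$. The leaves of $\fol_c$ are the fibres of the map $\sigma$ onto a triangle $\Delta(2,2,4)\subset\sph^2$ given by
\[
\sigma(\gamma_v(t))=(\cos t,\ \sin t\cos\tau,\ \sin t\sin\tau),\qquad\tau=\tau(h(v)),\quad 0\le t\le\pi/2 .
\]
They are compact connected submanifolds, of dimension $14$ over the interior and $7$, $10$, $11$ over the three open edges.

\emph{Vector fields.} Let $x_0$ be the component of $x\in M$ in $\RR(I-p)\oplus V_p$. For $a,b\in T_pM$ put
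\[
X_{a,b}(x)=\langle x_0\circ a,x\rangle\;x_0\circ b-\langle x_0\circ b,x\rangle\;x_0\circ a .
\]
At $x=\gamma_v(t)$, use a frame with $e_1=p$ and $e_2=h(v)$. Then $x_0\circ a$ is $\frac12\sin^2t$ times the $J_{12}$-component of $a$. So the vectors $X_{a,b}(x)$ vanish if $t\in\{0,\pi/2\}$. Otherwise they span $J_{12}\cap v^\perp$, the tangent space of the sphere $\{\gamma_w(t):h(w)=h(v)\}$. These smooth fields and the Killing fields of $K$ thus span the tangent spaces of all leaves.

\emph{Equidistance.} Let $s,t\in[0,\pi/2]$ and $\theta=d(h(v),h(w))$. By \eqref{E:geodesic},
\[
\langle\gamma_v(t),\gamma_w(s)\rangle=\cos^2t\cos^2s+\sin t\cos t\sin s\cos s\,\langle v,w\rangle+\sin^2t\sin^2s\cos^2\theta .
\]
As $w$ runs through a fibre of $h$, the maximum of $\langle v,w\rangle$ is $2\cos\theta$, by \eqref{E:hopf}. The maximum of the right side is then $(\cos t\cos s+\sin t\sin s\cos\theta)^2$. As $h(w)$ runs through an orbit, the minimum of $\theta$ is $|\tau(h(v))-\tau(h(w))|$. Consequently
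\begin{equation}\label{E:equidistant}
d(x,L)=d_{\sph^2}(\sigma(x),\sigma(L))
\end{equation}
for every point $x$ and every leaf $L$. So $\fol_c$ is a singular Riemannian foliation.

\emph{Sections.} Given $x=\gamma_v(t)$, choose a great circle of $p^\perp$ through $h(v)$ that meets both singular orbits. Take the frame $e_1=p$, $e_2=h(v)$. Using its stabilizer $\Spin(8)$, choose coordinates in which $v$ and this circle are real. Then $\RP^2$ contains $x$, and $\sigma$ restricts on it to the quotient map of a reflection group $\At1\times\Ct2$. So $\RP^2$ meets every leaf. A sufficiently short geodesic segment of $\RP^2$ issuing from a point $y$ stays in one closed chamber. By \eqref{E:equidistant} it is a shortest path between the leaves of its endpoints, hence perpendicular to the leaf through $y$. Thus $\RP^2$ is a section.

\emph{Inhomogeneity.} A connected group of isometries preserving each leaf lies in $K$. Choose an orthogonal basis $u_1,\dots,u_9$ of $V_p$ with $\langle u_i,u_i\rangle=2$ and $u_1,\dots,u_4\in U$. The operators $A_iv=2u_i\circ v$ on $T_pM$ are anticommuting self-adjoint involutions, and the unit sphere of $Z=\ker(A_5-\id)$ is a fibre of $h$. The involution $\omega=A_1A_2A_3A_4$ depends only on the oriented space $U$, so it commutes with $K$. Both $\omega$ and $A_1A_6$ preserve $Z$, and they anticommute. Hence $Z$ contains unit vectors $v_\pm$ with $\omega v_\pm=\pm v_\pm$. The points $\gamma_{v_\pm}(\pi/4)$ lie on one leaf but on different $K$-orbits.
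\end{proof}

\subsection{Irreducible Weyl groups}

An irreducible reflection group in $\mathsf O(3)$ containing $-\id$ is the symmetry group of the cube or of the icosahedron. The $15$ mirrors of the latter form a single orbit, which is incompatible with $\sum m_\alpha=21$. So $\Gamma=\Ct3$, and the operator $P$ is available. Let $m$ be the multiplicity of the six mirrors $\xi_i=\pm\xi_j$, and $m'$ that of the three mirrors $\xi_i=0$. Then $6m+3m'=21$, that is, $m'=7-2m$.

\begin{proposition}\label{P:diagonal}
In coordinates adapted to any section $\Sigma$, the operator $P$ sends each real symmetric matrix to its diagonal part.
\end{proposition}

\begin{proof}
Let $Q$ be the orthogonal projection of $J$ onto the diagonal matrices. The operator $R=P-Q$ is self-adjoint, and $RI=0$. Since $\Sigma$ spans the real symmetric matrices, we must show that $R$ vanishes on $\Sigma$.

For $x=\xi\xi^T\in\Sigma$ we have $\langle Qx,x\rangle=\sum\xi_i^4=\Phi(x)$. Thus $\langle Rx,x\rangle$ vanishes identically on $\Sigma$, and $Rx$ is orthogonal to $x$ and to $T_x\Sigma$. Now let $w\in T_xM$ be normal to $\Sigma$. Then $w\perp Px$, because the gradient of a basic function is tangent to the sections (at regular points, and hence everywhere). Also $w\perp Qx$, because $w$ has purely imaginary entries. This is clear when $x$ is diagonal, and follows in general by conjugating with $\SO(3)$. Altogether,
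\begin{equation}\label{E:R}
Rx\perp\RR x\oplus T_xM\qquad\text{for all }x\in\Sigma .
\end{equation}

Any point of $\Sigma$ belongs to a frame $x_1,x_2,x_3$ contained in $\Sigma$. Write matrices with respect to this frame. By \eqref{E:R}, the $i$-th row and column of $Rx_i$ vanish. So in each off-diagonal position at most one of the three matrices $Rx_i$ can have a nonzero entry. Their sum is $RI=0$, hence all three are diagonal. Their diagonal entries $r_{ij}=\langle Rx_i,x_j\rangle$ satisfy $r_{ij}=r_{ji}$, $r_{ii}=0$ and
\[
r_{12}+r_{13}=r_{12}+r_{23}=r_{13}+r_{23}=0 .
\]
Therefore all $r_{ij}$ vanish, and $Rx_i=0$.
\end{proof}

\begin{proposition}\label{P:irreducible}
If $\Gamma$ is irreducible, then $(m,m')$ is $(1,5)$ or $(2,3)$. Let $\KK=\RR$ or $\KK=\CC$ respectively, and let $P_\KK$ be the orthogonal projection of $J$ onto the matrices with entries in $\KK$. Up to congruence, two points $x,y\in M$ lie on the same leaf if and only if $P_\KK x$ and $P_\KK y$ have the same eigenvalues, counted with multiplicity.
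\end{proposition}

\begin{proof}
Let $L$ be the leaf corresponding to the coordinate axes. In adapted coordinates, it meets any section in the diagonal frame $e_1,e_2,e_3$. A normal vector of $L$ is tangent to some section, where it is a real matrix with zero diagonal. By Proposition~\ref{P:diagonal}, $P$ fixes the points of $L$ and annihilates its normal vectors. So $L$ is totally geodesic, by Lemma~\ref{L:geodesic}.

Since $L$ contains a frame, it lies in no line. By (P3), $\dim L=14-2m-2m'=2m$, and $m\le3$ because $m'\ge1$. By (M1) we may therefore assume that $L=\KP^2$, where $m=\dim_\RR\KK\in\{1,2\}$.

Every $x\in M$ lies in a section, and in adapted coordinates $x=\xi\xi^T$ satisfies
\[
Px=\xi_1^2e_1+\xi_2^2e_2+\xi_3^2e_3\in\spn L .
\]
As $P$ is self-adjoint and fixes $L$ pointwise, it is the orthogonal projection onto $\spn L$. That is, $P=P_\KK$. The eigenvalues $\xi_i^2$ of $Px$ determine $\xi$ exactly up to signed permutations, so they determine, and are determined by, the leaf of $x$.
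\end{proof}

\subsection{Concluding the proof}

Theorem~\ref{T:codim2} follows from Propositions~\ref{P:reducible} and~\ref{P:irreducible}.

\begin{proof}[Proof of the Main Theorem]
By (P1) and Theorems~\ref{T:codim1} and~\ref{T:codim2}, every polar foliation on $\CaP$ has the leaf space and multiplicities of one row of Table~\ref{T:cases}, and each row corresponds to at most one congruence class. Row $3c$ is realized by the inhomogeneous foliation of Proposition~\ref{P:existence}. Each of the other seven rows is realized by the orbits of the groups listed in it, as recalled in \S\ref{SS:polar}.
\end{proof}

\end{document}
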